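\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand\bp{{\mathbb P}}
\newcommand\bc{{\mathbb C}}
\newcommand\bz{{\mathbb Z}}
\newcommand\bq{{\mathbb Q}}
\newcommand\bs{{\mathbb S}}
\newcommand\bt{{\mathbb T}}
\newcommand\bff{{\mathbb F}}
\newcommand\cA{{\mathcal A}}
\newcommand\cH{{\mathcal H}}
\newcommand\cP{{\mathcal P}}
\newcommand\cV{{\mathcal V}}
\DeclareMathOperator\aff{Aff}
\DeclareMathOperator\Hom{Hom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lema}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{obs}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntc}[thm]{Notation}
\newtheorem{ejm}[thm]{Example}
\newtheorem{paso}{Step}
\numberwithin{equation}{section}

\title[Characteristic varieties of symplectic arrangements]{Kummer covers and characteristic varieties of symplectic line arrangements}
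\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the combinatorics of a symplectic line arrangement determines neither its first characteristic variety nor the first Betti number of its Milnor fiber. The characteristic variety is in fact universal in dimension two: for every subvariety defined over $\bq$ of a fixed open subset of $(\bc^*)^2$, there is an arrangement having its components among those of the characteristic variety. Our arrangements are Kummer transforms of the Pappus arrangement, twisted by pure braids. A single real combinatorial type with $18$ lines gives components of arbitrarily large genus, and torsion of every order in the first homology of the Milnor fiber.
\end{abstract}

\maketitle

\section*{Introduction}
The characteristic variety of a line arrangement in $\bp^2$ is the set of rank one local systems on its complement with non-zero first cohomology. These cohomology groups give the first Betti numbers of all finite abelian covers of the complement, among them the Milnor fiber. The characteristic variety is a finite union of torsion translates of subtori~\cite{Ara,ACM}, and its components through the origin depend only on the combinatorics~\cite{CS,FY}. It is a long-standing problem whether the same holds for the whole variety, or at least for the first Betti number of the Milnor fiber. Papadima and Suciu~\cite{PS} proved that this number is combinatorial if there are only double and triple points, and Xie, Yu and Zheng~\cite{XYZ} that the eigenvalues of the monodromy have order at most five for non-concurrent lines. The first homology of the Milnor fiber may have $2$-torsion~\cite{Yo}.

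All these invariants are computed from the braid monodromy, that is, from a factorization of the full twist with one positive factor for each multiple point. The natural setting for such factorizations is that of symplectic curves~\cite{KK}, and here that of the symplectic line arrangements of Ruberman and Starkston~\cite{RS}. These behave in many ways like complex ones: the cohomology of the complement is the Orlik--Solomon algebra, the complement is minimal~\cite{Sug1}, and the Alexander polynomial satisfies divisibility relations~\cite{AG}. Sugawara~\cite{Sug2} has shown that the Betti number of the Milnor fiber is not combinatorial for \emph{topological} arrangements, by tying $2$-knots in a line. When it changes this number, the operation destroys minimality, so those examples are not symplectic; he proposes the symplectic case for further study.

In this work we settle the problem for symplectic arrangements. We start from the Kummer transforms $\cA_m$ of the Pappus arrangement, which have $9m$ lines, and we attach a symplectic arrangement with the same combinatorics to any $m(m-1)$ elements of a free group of rank two. A canonical quotient of its fundamental group is obtained by making these elements central (Theorem~\ref{thm-group}). It follows that arbitrary curves and finite sets defined over $\bq$ in a two-dimensional torus, outside three subtori, occur as unions of components of characteristic varieties (Theorem~\ref{thm-char}). With $18$ lines, the first Betti number of the Milnor fiber takes two values and its first homology has torsion of any prescribed order (Theorem~\ref{thm-milnor}). The Betti number changes even for the nine lines of Pappus, so the theorem of Papadima and Suciu has no symplectic analogue (Theorem~\ref{thm-pappus}).

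We do not solve the problem for complex arrangements. Our results show that a positive solution cannot rest only on the existence of a braid monodromy factorization with the given combinatorics.

The use of Kummer covers to obtain complicated braid monodromies from simple ones follows Artal, Cogolludo and Ortigas~\cite{ACO}. Our twist is a form of the braiding construction of Moishezon~\cite{Mo} and Auroux, Donaldson and Katzarkov~\cite{ADK}. For curves whose components may have higher degree, Kulikov~\cite{Ku} realized a large class of groups by partial conjugations, and Suciu~\cite{Suc} twisted pencils of quartics to obtain characteristic varieties which are not unions of torsion translates of subtori. Here every component has to remain a line and the combinatorics has to stay fixed.

The paper is organized in five sections. The invariants are defined in \S\ref{sec-settings}. In \S\ref{sec-pencils} we study the complex arrangements we start from, and in \S\ref{sec-twist} we twist them. The group computation is carried out in \S\ref{sec-group}, and its consequences are collected in \S\ref{sec-ex}.

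\section{Settings: Symplectic line arrangements}\label{sec-settings}

\subsection{Arrangements and their invariants.}
\mbox{}

A \emph{symplectic line arrangement} $\cA$ is a set of $n$ embedded symplectic spheres in $\bp^2$, each homologous to a line, any two of which meet at exactly one point, transversally and positively. Its \emph{combinatorics} is the incidence relation between lines and multiple points. Any K\"ahler form on $\bp^2$ may be used, since by Moser's theorem they are all equivalent up to scale. Our arrangements will be unions of complex lines near their multiple points. They are therefore holomorphic for a compatible almost complex structure, and a pencil of pseudoholomorphic lines~\cite{Gr} provides their braid monodromy.

Let $M$ be the complement of $\cA$ and $G:=\pi_1(M)$. As in the complex case, $H_1(M;\bz)\cong\bz^{n-1}$ is generated by the meridians, with the only relation that their sum is zero~\cite{Sug1}. The \emph{characteristic variety} is
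$$
\cV(\cA):=\{\chi\in\Hom(G,\bc^*)\mid H^1(M;\bc_\chi)\neq0\}.
$$
The \emph{Milnor fiber} $F$ is the cover of $M$ defined by sending every meridian to $1\in\bz/n$. For a complex arrangement this is the usual Milnor fiber. If $\bc_\lambda$ denotes the local system with monodromy $\lambda$ around every line, then
\begin{equation}\label{eq-cover}
H^1(F;\bc)=\bigoplus_{\lambda^n=1}H^1(M;\bc_\lambda).
\end{equation}

\subsection{The reduced group.}
\mbox{}

Let $Y$ be a connected $4$-manifold and let $\cH\subset Y$ be a union of cooriented surfaces, modelled on complex lines near each multiple point. The local group at a point $P$ of multiplicity $k$ is
$$
G_P=\langle\mu_1,\dots,\mu_k\mid \kappa_P:=\mu_1\cdots\mu_k\text{ is central}\rangle.
$$
The element $\kappa_P$ is a meridian of the exceptional curve of the blow-up of $P$.

\begin{dfn}
The \emph{reduced group} $\bar G(Y,\cH)$ is the quotient of $\pi_1(Y\setminus\cH)$ by the relations $\mu_1=\mu_2$ at every node and $\kappa_P=1$ at every point of multiplicity at least three. We write $\bar G(\cA):=\bar G(\bp^2,\cA)$.
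\end{dfn}

The $1$-cocycles of a group with values in $\bc_\chi$ correspond to its representations $\rho$ in $\aff(\bc)$ with linear part $\chi$. If $\chi\neq1$, a cocycle is a coboundary if and only if $\rho$ has a fixed point, and this happens if and only if the image of $\rho$ is abelian.

\begin{lema}\label{lema-affine}
Let $\rho:\pi_1(Y\setminus\cH)\to\aff(\bc)$ have linear part $\chi$, and assume that $\chi(\mu)\neq1$ for every meridian $\mu$.
\begin{enumerate}
\item If $P$ is a node, or if $\chi(\kappa_P)\neq1$, then $\rho(G_P)$ has a fixed point.
\item If $\chi$ factors through $\bar G(Y,\cH)$, so does $\rho$. Hence, for such $\chi$,
$H^1(Y\setminus\cH;\bc_\chi)=H^1(\bar G(Y,\cH);\bc_\chi)$.
\end{enumerate}
\end{lema}

\begin{proof}
An affine map with linear part different from $1$ has a unique fixed point, which is fixed by every map commuting with it. This gives (1). In the situation of (2), the two meridians at a node have the same fixed point and the same linear part. At any other multiple point, $\rho(\kappa_P)$ is a translation with a fixed point.
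\end{proof}

\begin{ntc}\label{ntc-free}
We write $[g,h]:=ghg^{-1}h^{-1}$ and $\bff:=\langle a,b,c\mid abc=1\rangle$. The characters of $\bff$ form the torus $\bt:=\{(\alpha,\beta,\gamma)\mid\alpha\beta\gamma=1\}$. Let $\bt^\circ\subset\bt$ be the open set $\alpha,\beta,\gamma\neq1$. For $\chi\in\bt^\circ$ the space $H^1(\bff;\bc_\chi)$ has dimension one, and is spanned by the class of
$$
\rho_\chi(a)(z):=\alpha z,\qquad \rho_\chi(b)(z):=\beta z+1.
$$
The map $\rho_\chi(g[a,b]g^{-1})$ is the translation by $(\alpha-1)\chi(g)$. Thus, for $w\in[\bff,\bff]$, the map $\rho_\chi(w)$ is the translation by $(\alpha-1)\theta_w(\alpha,\beta)$ for a Laurent polynomial $\theta_w\in\bz[\alpha^{\pm1},\beta^{\pm1}]$, and every such polynomial is of the form $\theta_w$.
\end{ntc}

\section{Pencils and Kummer covers}\label{sec-pencils}

\subsection{The reduced group of three members of a pencil.}
\mbox{}

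Consider a pencil of plane curves of degree $k\geq2$ with $k^2$ distinct base points, and let $f$ be the associated map to $\bp^1$. Let $C_a,C_b,C_c$ be three members, each consisting of $k$ lines in general position, and identify with $\bff$ the fundamental group of the complement of their values. Let $Y$ be either $\bp^2$ or $\bp^2\setminus L$, where $L$ is a line contained in a member other than $C_a$ and $C_b$. Put $\cH:=Y\cap(C_a\cup C_b\cup C_c)$.

\begin{prop}\label{prop-pencil}
The map $f$ induces an isomorphism $\bar G(Y,\cH)\to\bff$. The local group of any base point in $Y$ maps onto $\bar G(Y,\cH)$.
\end{prop}

\begin{proof}
Let $U$ be the complement of the strict transform of $\cH$ in the blow-up of $Y$ at the base points. Then $\bar G:=\bar G(Y,\cH)$ is the quotient of $\pi_1(U)$ by the relations at the nodes, and $f_*$ respects these relations. Since $L$ contains only $k$ base points, there is one in $Y$. Its exceptional curve $E$ is a section of $f$.

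Outside finitely many values, $f|_U$ is a locally trivial fibration with connected fiber $\Sigma$. The total space of this fibration is Zariski open in $U$, so its group maps onto $\pi_1(U)$. Therefore $\bar G=N\rtimes\bff$, where $N$ is the image of $\pi_1(\Sigma)$ and $\bff=\pi_1(E\cap U)$.

The monodromy around $C_a$ is a product of Dehn twists along the vanishing cycles of its nodes, none of which lies on $L$. Each vanishing cycle is freely homotopic to $(\mu_1\mu_2^{-1})^{\pm1}$, and so it is trivial in $\bar G$. A Dehn twist changes a loop by inserting conjugates of powers of the twisting curve. Hence $a$ commutes with $N$. The same holds for $b$, and $\bar G=N\times\bff$.

Killing $\bff$ kills a meridian of a line in each of the three members, and then all meridians by the relations at the nodes. Thus $N$ is a quotient of $\pi_1(Y)=1$. The last assertion follows because $E$ is a section.
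\end{proof}

Let $S$ be a set of three distinct non-zero real numbers with sum zero. We need the following three pencils.

\begin{ejm}\label{ex-cubic}
In the plane $u_1+u_2+u_3=0$ let $\cH_S$ consist of the nine lines $u_i=s$, $s\in S$. Put $q(t):=\prod_i(t-u_i)$ and $q_0(t):=\prod_{s\in S}(t-s)$. If $e_j$ and $\sigma_j$ are the elementary symmetric functions of the $u_i$ and of $S$, then
\begin{equation}\label{eq-f}
q(t)-q_0(t)=(e_2-\sigma_2)(t-f),\qquad f:=\frac{e_3-\sigma_3}{e_2-\sigma_2}.
\end{equation}
The triangle $q(s)=0$ is the member $f=s$ of a pencil of cubics. The base points are the six orderings of $S$ and three points at infinity, and the member $f=\infty$ contains the line at infinity. Hence $f$ induces $\bar G(\bc^2,\cH_S)\cong\pi_1(\bp^1\setminus S)$.
\end{ejm}

\begin{ejm}\label{ex-conic}
For $s\neq s'$, the five lines $u\in\{s,s'\}$, $v\in\{s,s'\}$, $u+v=s+s'$ are the affine parts of the members $f=s,s',\infty$ of the pencil of conics
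$$
f:=\frac{uv-ss'}{u+v-s-s'}=u-\frac{(u-s)(u-s')}{u+v-s-s'}.
$$
Their reduced group is $\pi_1(\bc\setminus\{s,s'\})$.
\end{ejm}

\begin{ejm}\label{ex-pappus}
On $\bp^2$ put $x_1:=X/Z$, $x_2:=Z/Y$, $x_3:=Y/X$, so that $x_1x_2x_3=1$. The nine lines $x_i=e^s$, $s\in S$, form a \emph{Pappus arrangement}. The polynomial $\prod_i(t-x_i)-\prod_s(t-e^s)$ has terms only in $t$ and $t^2$, so the three triangles $\prod_i(x_i-e^s)=0$ lie in a pencil. Its base points are the three coordinate vertices and the six orderings of $e^S$. The reduced group is $\bff$.
\end{ejm}

\subsection{Kummer transforms of the Pappus arrangement.}\label{sec-kummer}
\mbox{}

Fix $m\geq2$ and take $S:=\{-3\varepsilon,\varepsilon,2\varepsilon\}$ with $\varepsilon>0$. Let $\cA_m$ consist of the $9m$ lines
$$
x_i=\zeta e^s,\qquad i=1,2,3,\quad \zeta^m=1,\quad s\in S.
$$
It is the preimage of a Pappus arrangement by the Kummer cover $[X:Y:Z]\mapsto[X^m:Y^m:Z^m]$. We call $s$ the \emph{color} of the line. The three vertices have multiplicity $3m$. There are also $6m^2$ triple points, where the three colors meet, and $9m^2$ nodes, where two lines of the same color meet. The combinatorics does not depend on $\varepsilon$, and $\cA_2$ is real.

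As $\varepsilon\to0$ the lines come together, in threes, along the Ceva arrangement $x_i^m=1$. We use this to cut the plane into pieces. Let $\tilde\bp$ be the blow-up of $\bp^2$ at the vertices; each $x_i:\tilde\bp\to\bp^1$ is a $\bp^1$-bundle over $\bc^*$. Let $D:=\{u\in\bc\mid|u|\leq\delta\}$. For $\zeta^m=1$, the set
$$
T:=\{x_i=\zeta e^{u_i}\mid u_i\in D\}\subset\tilde\bp
$$
is a \emph{tube of type $i$}. For each of the $m^2$ triples $p=(\zeta_1,\zeta_2,\zeta_3)$ of $m$-th roots of unity with product $1$ we write $x_i=\zeta_ie^{u_i}$, $u_1+u_2+u_3=0$, and define the \emph{box}
$$
B_p:=\{|u_1|\leq10\delta,\ |u_2|\leq20\delta\}.
$$
We fix $\delta$ so small that the boxes are embedded and disjoint, and each of them meets only the three tubes through its center. Distinct tubes meet only in the interior of a box. If $T'$ is the closure of the part of a tube $T$ outside the boxes, then $u_i:T'\to D$ is a trivial bundle whose fiber is a sphere with $m$ holes. For each box meeting $T$ we have $T'\cap B_p\cong D\times\bs^1$.

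Next we fix $\varepsilon\leq\delta/20$. Inside a box the arrangement is $\cH_S$. Rescaling by $1/\varepsilon$ turns $\cH_S$ into a fixed arrangement and the box into a large bidisk, so for $\varepsilon$ small enough the inclusion $B_p\setminus\cH_S\subset\bc^2\setminus\cH_S$ is a homotopy equivalence.

Finally, let $W$ be the complement in $\tilde\bp$ of the interiors of the tubes.

\begin{lema}\label{lema-W}
The sets $W$ and $W\cap B_p$ are connected. The group $\pi_1(W)$ is normally generated by the circles $\partial D\times\{*\}\subset T'$, one for each tube.
\end{lema}

\begin{proof}
There is a vector field $\eta$ on $\tilde\bp$ with $du_i(\eta)=u_i$ on every tube of type $i$: take the Euler field in the boxes and use a partition of unity. Its flow gives a deformation retraction onto $W$ of the complement of the strict transform of the Ceva arrangement. Since $\tilde\bp$ is simply connected, the assertions on $W$ follow. The set $W\cap B_p$ is compact and maps by $u_1$ onto an annulus, with connected fibers.
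\end{proof}

Let $D_\infty:=\{|t|\geq4\varepsilon\}\subset\bp^1\setminus S$. We identify
$$
\bff=\pi_1\big((D\setminus S)/\partial D\big)=\pi_1\big((\bp^1\setminus S)/D_\infty\big)=\pi_1(\bp^1\setminus S;\infty),
$$
with $a,b,c$ meridians of the three colors.

\begin{lema}\label{lema-f}
The map $f$ of \eqref{eq-f} sends $W\cap B_p$ into $D_\infty$. If $T$ is the tube of type $i$ meeting $B_p$, then $f$ and $u_i$ are homotopic as maps of pairs
$$
\big((T'\cap B_p)\setminus\cH_S,\ W\cap T'\cap B_p\big)\longrightarrow(\bp^1\setminus S,D_\infty).
$$
\end{lema}

\begin{proof}
On $W\cap B_p$ we have $|u_i|\geq\delta$ for all $i$. If $|t|\leq4\varepsilon$, then $|q(t)|\geq(16\varepsilon)^3>(7\varepsilon)^3\geq|q_0(t)|$, so $f\neq t$ by \eqref{eq-f}.

Setting $t=u_i$ in \eqref{eq-f} shows that $f_\tau:=u_i+\tau q_0(u_i)/(e_2-\sigma_2)$, $\tau\in[0,1]$, joins $u_i$ to $f$. On $T'\cap B_p$ we have $|u_i|\leq\delta$ and $|u_j|\geq10\delta$ for some $j\neq i$. Since $e_2=-(u_i^2+u_iu_j+u_j^2)$ and $\sigma_2=-7\varepsilon^2$, we get $|e_2-\sigma_2|\geq88\delta^2$. For $s\in S$,
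$$
f_\tau-s=(u_i-s)\Big(1+\frac{\tau\prod_{s'\neq s}(u_i-s')}{e_2-\sigma_2}\Big),
$$
and the fraction has modulus at most $4/88$. Hence $f_\tau$ avoids $S$. If $|u_i|=\delta$, then $|f_\tau|\geq\frac12(\delta-3\varepsilon)-3\varepsilon\geq4\varepsilon$.
\end{proof}

\section{Twisting by pure braids}\label{sec-twist}

The multiple points of $\cH_S$ satisfy $u_1\in S\cup(-2S)$. Let $\varphi$ be a diffeomorphism of $\bc$ which is supported in the interior of $D$ and is the identity near this finite set. Every element of the pure braid group $P_3$, seen as the pure mapping class group of $(D,S)$, has such a representative. The formula
$$
\psi(u_1,u_2):=(\varphi(u_1),u_2)
$$
defines a diffeomorphism of a box $B$.

\begin{dfn}
To \emph{twist} the arrangement by $\varphi$ in $B$ is to replace its part $\cH_S\cap B$ by $\psi(\cH_S\cap B)$.
\end{dfn}

\begin{prop}\label{prop-twist}
Twisting $\cA_m$ in any number of boxes gives a symplectic line arrangement with the same combinatorics.
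\end{prop}

\begin{proof}
The map $\psi$ preserves the lines $u_1=s$ and $u_2=s$. A line $u_3=s$ meets $\{|u_1|\leq\delta\}$ only in the interior of $B$, so it is unchanged near $\partial B$. We thus obtain smoothly embedded spheres, which are homologous to lines because the boxes are contractible. Since $\psi$ is a diffeomorphism and is the identity near the multiple points, the new arrangement has the same multiple points as the old one, and agrees with it near them.

Use the affine coordinates $(x,y):=(x_1,1/x_2)$. Choose a K\"ahler form $\omega$ on $\bp^2$ which is a multiple of the Euclidean form on a ball containing the boxes. One obtains it by gluing, with a regularized maximum, a small multiple of $|x|^2+|y|^2$ to the potential $\log(1+|x|^2+|y|^2)$ minus a constant. A twisted line has equation $u_2=-s-\varphi^{-1}(u_1)$ in $B$. It is therefore a graph $y=h(x)$ where $h$ has positive Jacobian $J_h$. The restriction of $\omega$ to it is $1+J_h$ times a positive area form.
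\end{proof}

\begin{obs}
The map $\psi$ preserves each horizontal line. For the braid monodromy of the horizontal pencil, the twist conjugates the factors coming from $B$ by the braid $\varphi$ on the three strings $u_1=s$, and leaves the other factors alone.
\end{obs}

\begin{lema}\label{lema-push}
The group $P_3$ acts on $\bff$ by inner automorphisms, and every inner automorphism occurs.
\end{lema}

\begin{proof}
The action factors through the surjection of $P_3$ onto the pure mapping class group of $(\bp^1,S\cup\{\infty\})$. The pure mapping class group of $(\bp^1,S)$ is trivial. By the Birman exact sequence~\cite[\S4.2]{FM}, the former group consists of the maps which push $\infty$ along a loop of $\bff$, and such a map acts by conjugation by this loop.
\end{proof}

\begin{ntc}
Let $\mathbf w=(w_1,\dots,w_r)\in\bff^r$ with $r\leq m(m-1)$. Choose $r$ of the $m(m-1)$ boxes with $\zeta_2\neq1$. In the $j$-th one, twist by a diffeomorphism $\varphi$ such that $\varphi_*^{-1}(g)=w_jgw_j^{-1}$ for all $g\in\bff$. We denote by $\cA_m(\mathbf w)$ any arrangement obtained in this way. For $r=0$ it is $\cA_m$.
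\end{ntc}

\section{The reduced group of a twisted arrangement}\label{sec-group}

\begin{thm}\label{thm-group}
For all $m\geq2$, $r\leq m(m-1)$ and $\mathbf w\in\bff^r$, the symplectic arrangement $\cA_m(\mathbf w)$ has the combinatorics of $\cA_m$, and
$$
\bar G(\cA_m(\mathbf w))\cong\langle a,b,c\mid abc=1,\ [w_j,a]=[w_j,b]=1,\ 1\leq j\leq r\rangle.
$$
A meridian of a line is conjugate to $a$, $b$ or $c$, according to its color.
\end{thm}

\begin{proof}
The first assertion is Proposition~\ref{prop-twist}. Let $\tilde M$ be the complement in $\tilde\bp$ of the strict transform of the arrangement, and write $A^\circ:=A\cap\tilde M$ for $A\subset\tilde\bp$. The relations at the vertices hold in $\pi_1(\tilde M)$. Hence $\bar G:=\bar G(\cA_m(\mathbf w))$ is the quotient of $\pi_1(\tilde M)$ by the relations at the multiple points in the boxes. Let $\varphi_p$ and $\psi_p$ be the maps used in $B_p$; they are the identity if this box is not twisted.

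\begin{paso}[The boxes]
By Example~\ref{ex-cubic}, the map $f_p:=f\circ\psi_p^{-1}$ on $B_p^\circ$ identifies the reduced group of the box with $\bff$. The map $\psi_p$ is the identity where $|u_1|\geq\delta$. By Lemma~\ref{lema-f}, $f_p$ sends $W\cap B_p$ into $D_\infty$. On $(T'\cap B_p)^\circ$ it is homotopic, as a map of pairs, to $u_i$ if $T$ has type $i=2,3$, and to $\varphi_p^{-1}\circ u_1$ if $T$ has type~$1$.
\end{paso}

\begin{paso}[The exterior]
Since $D_\infty$ is a disk, every loop in $W\cap B_p$ is trivial in the reduced group of the box, and hence in $\bar G$. The circles of Lemma~\ref{lema-W} can be chosen in such sets. Therefore $\pi_1(W)\to\bar G$ is trivial. As $W$ is connected, we may compute $\bar G$ from the space $\tilde M/W$ instead of $\tilde M$.
\end{paso}

\begin{paso}[Gluing]
The space $\tilde M/W$ is the union of the images of the sets $B_p^\circ$ and $T'^\circ$, all of which contain the point $W/W$. We take it as base point.

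Since $W\cap B_p$ is connected, Step~1 shows that the image of $B_p^\circ$ contributes, once the local relations are imposed, a copy $\bff_p$ of $\bff$, identified by $f_p$. The image of $T'^\circ$ has the form $((D\setminus S)\times K)/(\partial D\times K)$ with $K$ connected. Its group is a copy $\bff_T$ of $\bff$, identified by $u_i$. A tube and a box on it meet along a space of the same form with $K=\bs^1$, whose group maps isomorphically onto $\bff_T$. All other double intersections, and all triple intersections, are reduced to the base point.

By van Kampen's theorem, $\bar G$ is the free product of the groups $\bff_p$ and $\bff_T$, modulo the identifications given by one map $\bff_T\to\bff_p$ for each box on each tube. By Step~1 this map is the identity if $T$ has type $2$ or $3$, and $(\varphi_p)_*^{-1}$ if $T$ has type $1$.

Every tube of type $2$ shares a box with every tube of type $3$. Hence the groups of these tubes and of all the boxes are identified, by identity maps, with a single copy of $\bff$. Every tube of type $1$ passes through a box with $\zeta_2=1$, which is not twisted, so its group is identified with the same copy. The remaining relations are $g=(\varphi_p)_*^{-1}(g)$ for all $g\in\bff$ and all $p$, that is, $g=w_jgw_j^{-1}$.
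\end{paso}
A meridian of a line can be taken in a cross-section of its tube, which gives the last assertion.
\end{proof}

\begin{obs}
Every finitely presented group with two generators is thus the quotient of the reduced group of a symplectic line arrangement by a central subgroup.
\end{obs}

\section{Examples and applications}\label{sec-ex}

\subsection{Characteristic varieties}
\mbox{}

We regard $\bt$ as a subtorus of $\Hom(G,\bc^*)$, by giving a meridian the value $\alpha$, $\beta$ or $\gamma$ according to its color.

\begin{thm}\label{thm-char}
Let $w_1,\dots,w_r\in[\bff,\bff]$ and $\cA:=\cA_m(\mathbf w)$, and put
$$
V:=\{\chi\in\bt^\circ\mid\theta_{w_1}(\chi)=\dots=\theta_{w_r}(\chi)=0\}.
$$
\begin{enumerate}
\item For $\chi\in\bt^\circ$, the space $H^1(M;\bc_\chi)$ has dimension one if $\chi\in V$, and is zero otherwise.
\item The irreducible components of $\cV(\cA)$ which meet $\bt^\circ$ are exactly the closures of the irreducible components of $V$.
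\end{enumerate}
Every closed subvariety of $\bt^\circ$ defined over $\bq$ by at most $m(m-1)$ equations occurs as $V$.
\end{thm}

\begin{proof}
By Lemma~\ref{lema-affine}, $H^1(M;\bc_\chi)=H^1(\bar G(\cA);\bc_\chi)$. By Theorem~\ref{thm-group}, this is a subspace of the line $H^1(\bff;\bc_\chi)$, and it is non-zero if and only if each $\rho_\chi(w_j)$ commutes with $\rho_\chi(\bff)$. A non-trivial translation does not commute with $\rho_\chi(a)$. This proves (1). The last assertion follows from Notation~\ref{ntc-free}.

For (2) it is enough to show that $\cV(\cA)$ is contained in $\bt$ near each $\chi_0\in V$. Let $\bt'$ be the group of characters with $\chi(\kappa_P)=1$ for all points $P$ of multiplicity at least three. We first show that $\cV(\cA)\subset\bt'$ near $\chi_0$.

For each such $P$ the map $G_P\to\bar G(\cA)$ is onto. For a triple point this follows from Proposition~\ref{prop-pencil}, because $\bff_p$ maps onto $\bar G(\cA)$. The exceptional curve over a vertex contains a cross-section of a tube $T$, and $\bff_T$ also maps onto $\bar G(\cA)$.

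Suppose that $\chi_k\to\chi_0$ in $\cV(\cA)$, with $\chi_k(\kappa_P)\neq1$ for a fixed $P$. Fix a meridian $\mu$ and a finite generating set of $G$. For large $k$, no meridian has value $1$ under $\chi_k$, and there is a non-zero cocycle for $\chi_k$ vanishing at $\mu$. Normalize it to have norm one on the generators. A subsequence converges to a non-zero cocycle for $\chi_0$ vanishing at $\mu$, which cannot be a coboundary. The associated representation $\rho$ is non-abelian and factors through $\bar G(\cA)$, so $\rho(G_P)$ is non-abelian. But $\rho|_{G_P}$ is a limit of abelian representations, by Lemma~\ref{lema-affine}(1). This is a contradiction.

It remains to see that $\bt$ is open in $\bt'$. A tangent vector to $\bt'$ at the origin is a function $h$ on the set of lines whose sum is zero at each triple point and each vertex. In a box, write $h_i(s)$ for its value on $u_i=s$. Then $h_1(s)+h_2(s')+h_3(s'')=0$ for all orderings $(s,s',s'')$ of $S$, so the differences $h_i(s)-h_i(s')$ do not depend on $i$. They are therefore the same for all tubes. Thus the value of $h$ on the line $x_i=\zeta e^s$ is $h_0(s)+k_i(\zeta)$, where $\sum_sh_0(s)=0$. The triple points give $k_1(\zeta_1)+k_2(\zeta_2)+k_3(\zeta_3)=0$ whenever $\zeta_1\zeta_2\zeta_3=1$, and the vertices give $\sum_\zeta k_i(\zeta)=0$. Summing over the boxes of a tube we obtain $k_i=0$. Hence $\dim\bt'=2$.
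\end{proof}

\begin{ejm}
For $\cA_2$ itself, $\bt$ is a component of the characteristic variety. With the same combinatorics of $18$ lines we can prescribe two polynomials.
\begin{enumerate}
\item The polynomial $\alpha^d+\beta^d-1$ gives a component of genus $\binom{d-1}{2}$.
\item The polynomial $\alpha+1$ gives a translated subtorus of dimension one.
\item Cyclotomic polynomials in $\alpha$ and in $\beta$, of distinct orders greater than one, give isolated torsion points, as many as we wish.
\item The polynomials $\alpha-2$ and $\beta-2$ give an isolated point which is not unitary.
\end{enumerate}
\end{ejm}

\begin{obs}
The three colors form a multinet. By~\cite{FY}, the torus $\bt$ lies in the characteristic variety of every complex arrangement with this combinatorics. So $\cA_m(\mathbf w)$ is not isotopic to a complex arrangement when $V\neq\bt^\circ$.
\end{obs}

\subsection{Milnor fibers}
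\mbox{}

Let $\xi$ be a primitive cube root of unity. We first dispose of the other eigenvalues.

\begin{lema}\label{lema-other}
If $\lambda^n=1$ and $\lambda^3\neq1$, then $H^1(M;\bc_\lambda)=0$ for every $\cA_m(\mathbf w)$.
\end{lema}

\begin{proof}
Let $\rho:G\to\aff(\bc)$ have linear part $\lambda$ on all meridians. We work in the chart $(x,y)$. Let $\ell$ be a vertical line of the arrangement, $\mu$ its meridian, and $\ell'$ a nearby vertical line. Every affine multiple point $P\in\ell$ is double or triple. By Lemma~\ref{lema-affine}(1), all meridians in $G_P$ have the same image. When these groups are based along paths following $\ell$, all of them contain $\mu$, and their meridians include a set of generators of $\pi_1(\ell'\cap M)$. Hence $\rho$ maps $\pi_1(\ell'\cap M)$ onto the group generated by $\rho(\mu)$.

All non-vertical lines, twisted or not, are graphs over the $x$-axis. So $x$ is a locally trivial fibration on $M\cap\bc^2$ outside finitely many values, and the image of $\pi_1(\ell'\cap M)$ is normal in $G$. Therefore $\rho(G)$ fixes the unique fixed point of $\rho(\mu)$.
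\end{proof}

\begin{thm}\label{thm-milnor}
For $w_1,\dots,w_r\in[\bff,\bff]$, the Milnor fiber of $\cA_m(\mathbf w)$ satisfies
$$
b_1(F)=\begin{cases}9m+1&\text{if }\theta_{w_j}(\xi,\xi)=0\text{ for all }j,\\ 9m-1&\text{otherwise.}\end{cases}
$$
In particular $b_1(F)=19$ for $\cA_2$. For every $N\geq1$, the arrangement $\cA_2([a,b]^N)$ has $b_1(F)=17$, and the torsion subgroup of $H_1(F;\bz)$ maps onto $\bz/N\oplus\bz/3N$.
\end{thm}

\begin{proof}
In \eqref{eq-cover} the value $\lambda=1$ contributes $9m-1$. The values $\xi$ and $\bar\xi$ give conjugate points of $\bt^\circ$, and are covered by Theorem~\ref{thm-char}. The others contribute nothing, by Lemma~\ref{lema-other}.

Now let $m=2$ and $w=[a,b]^N$, so that $\theta_w=N$ and $b_1(F)=17$. The map $H_1(F;\bz)\to H_1(M;\bz)=\bz^{17}$ has finite cokernel. Its kernel, which is the image of $[G,G]$, is therefore the torsion subgroup.

Let $R:=\bz[\xi]$ and $\chi:=(\xi,\xi,\xi)$. The representation $\rho_\chi$ is defined over $R$, and it sends $[w,a]$ and $[w,b]$ to translations by elements of $N(1-\xi)^2R=3NR$. It thus induces a representation $G\to\aff(R/3NR)$, under which $\pi_1(F)$ acts by translations. The resulting map $H_1(F;\bz)\to R/3NR$ sends the image of $[G,G]$ onto
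$$
(1-\xi)R/3NR\cong R/N(1-\xi)R\cong\bz/N\oplus\bz/3N.
$$
This proves the assertion on torsion.
\end{proof}

\subsection{Nilpotent quotients}
\mbox{}

The Betti number remains undetermined if we add to the combinatorics any fixed nilpotent quotient of the group. Let $\Gamma_k$ denote the lower central series, with $\Gamma_1G=G$.

\begin{prop}
For every $k\geq2$ there is a symplectic arrangement with the same combinatorics and the same group $G/\Gamma_{k+1}G$ as $\cA_2$, for which $b_1(F)=17$ and $\cV\cap\bt^\circ=\emptyset$.
\end{prop}

\begin{proof}
Take $w:=[a,[a,\dots,[a,b]\dots]]\in\Gamma_k\bff$, for which $\theta_w=(\alpha-1)^{k-2}$. Theorems~\ref{thm-char} and~\ref{thm-milnor} give the last two assertions. By Lemma~\ref{lema-push} we can realize $w$ by a braid $\varphi\in\Gamma_kP_3$ in one box $B$. Since $P_3$ acts trivially on the homology of $D\setminus S$, the braid $\varphi$ acts trivially on $\pi_1(D\setminus S)$ modulo $\Gamma_{k+1}$.

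The new complement is obtained from the old one by cutting along $\partial B\setminus\cH_S$ and regluing by $\psi$. There $\psi$ is $\varphi\times\mathrm{id}$ on $(D\setminus S)\times\bs^1$ and the identity elsewhere. It therefore acts trivially on $\pi_1(\partial B\setminus\cH_S)$ modulo $\Gamma_{k+1}$, and the two van Kampen presentations agree modulo $\Gamma_{k+1}$.
\end{proof}

\subsection{The Pappus arrangement}
\mbox{}

For $m=1$ there is only one box and the construction above gives nothing. A twist on two strings still changes the Betti number.

In Example~\ref{ex-pappus} take $S:=\{-2,1-\varepsilon,1+\varepsilon\}$, with meridians $a,b,c$ in this order, and write $x_i=e^{u_i}$. Consider the three tubes $|u_i-1|\leq\delta$ and the three boxes
$$
B_{ij}:=\{|u_i-1|\leq10\delta,\ |u_j-1|\leq20\delta\},\qquad i<j,
$$
where $0<\varepsilon\ll\delta\ll1$. Each tube contains two lines, and meets the other lines only inside its two boxes. In each box we see the five lines of Example~\ref{ex-conic}. Let $\cP_k$ be the result of twisting in $B:=B_{12}$ by the $k$-th power of the Dehn twist along the circle $|u_1-1|=\delta/2$. The proofs of Proposition~\ref{prop-twist} and Lemma~\ref{lema-other} apply without change. In particular $\cP_k$ is symplectic and has the combinatorics of the Pappus arrangement $\cP_0$.

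\begin{thm}\label{thm-pappus}
Let $M_k$ be the complement of $\cP_k$ and let $\chi\in\bt^\circ$. Then $H^1(M_k;\bc_\chi)$ has dimension one if $\alpha^k=1$, and is zero otherwise. The Milnor fiber of $\cP_k$ has first Betti number $10$ if $3$ divides $k$, and $8$ otherwise.
\end{thm}

\begin{proof}
All cohomology groups have coefficients in $\bc_\chi$. Let $O$ be the part of $M_k$ outside the interior of $B$, and let $\Sigma:=\partial B\cap M_k$; neither depends on $k$. Let $D_i$ be a cross-section of the $i$-th tube outside the interiors of the boxes, with its two punctures. Whether a class on $O$ vanishes on $D_i$ does not depend on the cross-section.

On a cross-section in the boundary of a box, the map $f$ of Example~\ref{ex-conic} is homotopic to the coordinate $u_i$, by the estimate used in Lemma~\ref{lema-f}. With Lemma~\ref{lema-affine} this gives:
\begin{itemize}
\item[$(*)$] $H^1(B_{ij}\cap M_0)$ has dimension one, and its restrictions to $H^1(D_i)$ and $H^1(D_j)$ are isomorphisms.
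\end{itemize}

The manifold $\Sigma$ is the union of $D_1\times\bs^1$, $D_2\times\bs^1$ and a piece $K$ which has the homotopy type of the complement of the link of a triple point. On the central element of $\pi_1(K)$ the character takes the value $\alpha(\beta\gamma)^2=\alpha^{-1}\neq1$. So every class in $H^1(\Sigma)$ has a unique cocycle $z$ vanishing on $\pi_1(K)$. Let $z_i$ be its value on the meridian $b$ of $D_i$, for $i=1,2$. As $z$ vanishes on the boundary loop $bc$, the class vanishes on $D_i$ if and only if $z_i=0$, and $(z_1,z_2)$ embeds $H^1(\Sigma)$ in $\bc^2$.

By $(*)$, the group $H^1(B\cap M_0)$ maps isomorphically onto a line $I\subset\bc^2$ which is not a coordinate axis. On $\Sigma$ the twist is the identity outside $D_1\times\bs^1$, and it acts on $\pi_1(D_1)$ as conjugation by $(bc)^{\pm k}$. Hence $H^1(B\cap M_k)$ maps isomorphically onto the line $I_k$ obtained from $I$ by multiplying $z_1$ by $\alpha^{\pm k}$.

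We claim that $H^1(O)$ maps isomorphically onto $I$. If a class on $O$ vanishes on $D_1$, then it vanishes on $D_3$ and on $D_2$, by $(*)$ for $B_{13}$ and $B_{23}$. So the image has dimension at most one. By Example~\ref{ex-pappus}, $H^1(M_0)$ has dimension one. Its generator does not vanish on $D_1$, since $D_1$ can be taken in the exceptional curve over a vertex, where it carries generators of the reduced group. Thus the image is $I$. A class in the kernel extends by zero to a class on $M_0$ vanishing on $D_1$, and so it is zero. This proves the claim.

Since $H^0(\Sigma)=0$, the Mayer--Vietoris sequence gives $H^1(M_k)\cong I\cap I_k$, which is the first assertion. The second follows from \eqref{eq-cover} and Lemma~\ref{lema-other}.
\end{proof}

\end{document}
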